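\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
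\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title{\bf A short proof of Toda's theorem on invariants of semistable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Toda proved that Bridgeland semistable objects of given class and phase on a K3 or abelian surface form an Artin stack of finite type, and that their weighted motivic count is independent of the stability condition and equals D.~Joyce's count of Gieseker semistable sheaves. We give a short proof of all these statements. Openness of semistability is obtained by counting unstable fibres along curves, without t-structures over a base. The independence and the comparison in positive rank are two instances of one identity inside a category of semistable objects of a single phase.
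\end{abstract}

\section{Introduction}
This paper concerns D.~Joyce's conjecture \cite[Conjecture 6.25]{Joy4} on counting semistable objects on K3 and abelian surfaces, which was proved by Y.~Toda \cite{To}. Our aim is a simpler proof, including the moduli theory needed to define the invariants.

\subsection{Stability conditions and counting invariants}
Let $X$ be a projective K3 surface or an abelian surface, $\cN(X)$ its numerical Grothendieck group, and $\Stab^*(X)$ the component of the space of stability conditions found by T.~Bridgeland \cite{Br2}. Fix a motivic invariant $\Upsilon$ with values in a $\mathbb{Q}$-algebra $\Lambda$, for instance the virtual Poincar\'e polynomial. For the class $\alpha$ of a sheaf and an ample divisor $\omega$, Joyce defined a weighted count $\hat J^\alpha(\omega)\in\Lambda$ of Gieseker semistable sheaves. The same formula defines a count $J^\alpha(\sigma)$ of $\sigma$-semistable objects (Definition~\ref{def:J}), thanks to part (i) of the following result.

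\begin{thm}[Toda \cite{To}]\label{main}
Let $\sigma\in\Stab^*(X)$ and $\alpha\in\cN(X)$.

(i) {\bf [Theorem \ref{thm:stack}]} For every $\phi\in\R$, the $\sigma$-semistable objects of class $\alpha$ and phase $\phi$ form an Artin stack of finite type over $\C$, open in the stack of complexes.

(ii) {\bf [Theorem \ref{thm:indep}]} The element $J^\alpha=J^\alpha(\sigma)$ is the same for all $\sigma$.

(iii) {\bf [Theorem \ref{thm:compare}]} If $\alpha$ is the class of a non-zero sheaf, then $J^\alpha=\hat J^\alpha(\omega)$ for every ample $\omega$.
\end{thm}

\subsection{Openness and boundedness}
The proof of (i) in \cite{To} uses the sheaves of t-structures of Abramovich and Polishchuk \cite{AP}, generic flatness, parameter spaces of quotient objects, and Bridgeland's description of $\Stab^*(X)$ modulo autoequivalences. The method was extended in \cite{PT}, \cite{BLM}. Halpern-Leistner and Robotis \cite{HR1} derive moduli spaces from an inequality between mass and dimensions of Hom groups; see also \cite{LLL}. These theories give more than (i), and all of them extend t-structures or slicings over a base.

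Here we use the given stability condition on $D(X)$ only. If a curve in the base of a family has one semistable fibre, we show that the number of unstable fibres on it is at most a constant times its degree. If the unstable fibres were dense, suitable linear sections would contain too many of them. This proves openness on any smooth projective variety under a discreteness assumption alone (Theorem~\ref{thm:open}). The idea of studying a family through integral transforms of line bundles comes from \cite{AP} and \cite{BM}, and masses of such transforms on curves are used to prove ampleness in \cite{Tw}. We have not seen the counting argument elsewhere.

For boundedness we use a condensed form of the argument in \cite[Section 4.5]{To}. It is needed at just one stability condition, because Bridgeland's metric is finite on a connected component.

\subsection{Independence and comparison with sheaves}
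We prove one formula (Proposition~\ref{prop:add}): if the semistable objects of a given phase are filtered by subcategories with no morphisms in the forward direction, then $J^\alpha$ is the sum of the counts of those subcategories. Its ingredients, the count of extensions and the commutativity of the resulting algebra, are Joyce's \cite[Section 6.4]{Joy4}. Part (ii) follows by applying it to the Harder--Narasimhan filtrations of a nearby stability condition. This is the product form of wall-crossing due to Kontsevich and Soibelman \cite{KS}, developed for surfaces by Mozgovoy \cite{Mo}. It needs no chamber decomposition and no transformation coefficients.

The proof of (iii) in \cite{To} identifies Bridgeland and Gieseker semistability near the large volume limit, uniformly in the objects; see \cite{LQ}, \cite{BeM} for later treatments. We do not need this identification in positive rank. We choose $\sigma$ so that $-\alpha$ has phase one, and apply the same formula to Gieseker filtrations. The description of the objects of phase one is well known \cite[Section 10]{Br2}, \cite{Ta}, but we know of no earlier use of it for (iii). Torsion classes are handled directly. Joyce's theorem that $\hat J^\alpha(\omega)$ is independent of $\omega$, which is used in \cite{To}, becomes a consequence.

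\subsection*{Convention}
The ground field is $\C$, points are closed points, and $D(X)$ is the bounded derived category of coherent sheaves. We write HN for Harder--Narasimhan. Apart from standard algebraic geometry, the results we quote are stated in Sections \ref{sec:gen}, \ref{sub:K3} and \ref{sub:mot}. No result of \cite{To} is used.

\section{Background on stability conditions and complexes}\label{sec:gen}
In Sections \ref{sec:gen} and \ref{sec:open}, $X$ is any smooth projective variety.

\subsection{Stability conditions}
We follow \cite{Br1}. A stability condition $\sigma=(Z,\cP)$ has a central charge $Z\colon\cN(X)\to\C$ and extension closed abelian subcategories $\cP(\phi)\subset D(X)$, whose non-zero objects are the semistable objects of phase $\phi$. Each $\cP((\theta,\theta+1])$ is the heart of a bounded t-structure. If $E$ has HN factors $A_j$ of phases $\phi_1>\dots>\phi_n$, we put $\phi^+_\sigma(E)=\phi_1$, $\phi^-_\sigma(E)=\phi_n$ and $m_\sigma(E)=\sum_j|Z(A_j)|$. The last number is the \emph{mass} of $E$.

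The topology of the space $\Stab(X)$ of locally finite stability conditions is induced by the generalized metric \cite[Proposition 8.1]{Br1}
\[
d(\sigma,\tau)=\sup_{E\ne0}\max\Big\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Big|\log\frac{m_\sigma(E)}{m_\tau(E)}\Big|\Big\},
\]
and $Z$ depends continuously on $\sigma$. The points at finite distance from a given one form an open and closed set, so $d$ is finite on each connected component.

\subsection{Families of complexes}
By Lieblich \cite{Li}, the objects $E\in D(X)$ with $\Ext^{<0}(E,E)=0$ are the points of an Artin stack $\cM$, locally of finite type over $\C$. Its $S$-points are the perfect complexes on $X\times S$ with such derived fibres. Its stabilizers are unit groups of finite dimensional algebras, hence affine.

A set of objects is \emph{bounded} if its members occur among the fibres of one perfect complex on $X\times Q$, with $Q$ of finite type. A bounded set has finitely many numerical classes. For sets of objects $U$ and $V$, let $U*V$ be the set of all $E$ fitting in a distinguished triangle $A\to E\to B$ with $A\in U$ and $B\in V$.

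\begin{lem}\label{lem:ext}
If $U$ and $V$ are bounded, so is $U*V$.
\end{lem}
\begin{proof}
Cut the product of the two parameter schemes into finitely many smooth affine strata on which all relative Ext sheaves are locally free, and hence commute with base change. The total spaces of the bundles $\Ext^1$ carry universal extensions, whose fibres include all of $U*V$.
\end{proof}

\section{Openness of semistability}\label{sec:open}
Fix $\sigma=(Z,\cP)$ and $\phi\in\R$, and write $m=m_\sigma$. Given a family $\cE$ on $X\times S$, call $s\in S$ \emph{good} if $\cE_s\in\cP(\phi)$, and \emph{bad} otherwise.

\subsection{Two subadditive functions}
For $E$ with HN factors $A_j$ of phases $\phi_j$, set
\[
\delta(E)=\sum_j|Z(A_j)|\,\sin^2\Big(\frac\pi2\min\{|\phi_j-\phi|,1\}\Big).
\]
Then $0\le\delta\le m$, and $\delta(E)=0$ exactly when $E\in\cP(\phi)$. Both $m$ and $\delta$ are additive on direct sums. For $m$, the next lemma is stated in \cite{Ik}, and its proof is completed in \cite{HR2}. Our argument is Cauchy's integral formula for the length of a polygon.

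\begin{lem}\label{lem:sub}
For a distinguished triangle $E'\to E\to E''$ we have $m(E)\le m(E')+m(E'')$ and $\delta(E)\le\delta(E')+\delta(E'')$.
\end{lem}
\begin{proof}
Let $H_\theta$ be the zeroth cohomology functor for the heart $\cP((\theta,\theta+1])$, and put
\[
\rho_\theta(E)=\Imm\big(e^{-i\pi\theta}Z(H_\theta E)\big)=\sum_{\theta<\phi_j\le\theta+1}|Z(A_j)|\sin\pi(\phi_j-\theta).
\]
The function $\Imm(e^{-i\pi\theta}Z)$ is additive and non-negative on this heart, and $H_\theta E'\to H_\theta E\to H_\theta E''$ is exact. So $\rho_\theta(E)\le\rho_\theta(E')+\rho_\theta(E'')$. Integrating term by term gives
\[
m=\frac\pi2\int_\R\rho_\theta\,d\theta,\qquad \delta=\frac\pi2\int_{\R\setminus(\phi-1,\phi)}\rho_\theta\,d\theta,
\]
and the lemma follows.
\end{proof}

\subsection{Bad points on a curve}
Let $S$ be a smooth projective variety, $L$ a very ample line bundle on $S$, and $\cE\in D(X\times S)$. Let $\Phi\colon D(S)\to D(X)$ be the integral functor with kernel $\cE$, so that $\Phi(\cO_s)=\cE_s$.

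\begin{lem}\label{lem:mass}
There are constants $c$ and $N$ such that every coherent sheaf $F$ on $S$ satisfies
\[
m(\Phi(F))\le c\sum_{|j|\le N}\dim H^*(S,F\otimes L^j).
\]
\end{lem}
\begin{proof}
This is clear for $\cE=G\boxtimes L^j$, where $\Phi(F)=G\otimes\dR\Gamma(F\otimes L^j)$. By Lemma~\ref{lem:sub}, the kernels for which it holds are closed under shifts, cones and direct summands. Now resolve $\cE$ to the left by finite sums of powers of $\cO_X(1)\boxtimes L$. Since $X\times S$ is smooth, $\cE$ is a direct summand of a sufficiently long finite piece of this resolution.
\end{proof}

\begin{lem}\label{lem:curve}
There is a constant $c'$ with the following property. If $C\subset S$ is a smooth irreducible closed curve containing a good point $o$, and $t_1,\dots,t_k\in C$ are distinct, then
\[
\sum_{i=1}^k\delta(\cE_{t_i})\le c'\,(L\cdot C).
\]
\end{lem}
\begin{proof}
Let $M$ be a general line bundle of degree $g(C)-1$ on $C$, so that $H^*(C,M)=0$. Then $\dim H^*(M\otimes L^j)\le|j|(L\cdot C)$, because $M\otimes L^j$ and $M$ differ by a torsion sheaf of that length. By Lemma~\ref{lem:mass}, $2m(\Phi(M))\le c'(L\cdot C)$ for a constant $c'$ independent of $C$.

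For $e\gg0$, the divisor $eo$ is linearly equivalent to $t_1+\dots+t_k+D$ with $D$ effective and disjoint from the $t_i$. This gives exact sequences
\[
0\to M\to M(eo)\to\cO_{eo}\to0,\qquad
0\to M\to M(eo)\to\cO_D\oplus\bigoplus_i\cO_{t_i}\to0.
\]
The object $\Phi(\cO_{eo})$ is an iterated extension of copies of $\cE_o$, so $\delta$ vanishes on it. Applying Lemma~\ref{lem:sub} to the second sequence and then to the first,
\begin{align*}
\sum_i\delta(\cE_{t_i})&\le\delta(\Phi(M(eo)))+\delta(\Phi(M)[1])\\
&\le\delta(\Phi(M))+\delta(\Phi(M)[1])\le2m(\Phi(M)).\qedhere
\end{align*}
\end{proof}

\subsection{The openness theorem}
\begin{thm}\label{thm:open}
Assume that each disc in $\C$ contains only finitely many central charges of $\sigma$-semistable objects. Then for every scheme $S$ of finite type and every perfect complex $\cE$ on $X\times S$, the set of good points is open.
\end{thm}
\begin{proof}
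{\bf Step 1.} We may take $S$ affine. Let $T$ be an irreducible component of the closure of the bad set. The bad points are dense in $T$, and we must show that $T$ has no good point. Resolve the singularities of $T$, choose a smooth projective compactification, and extend the pull-back of $\cE$ to it as a bounded complex of coherent sheaves. We may thus suppose that $S$ is smooth, projective and irreducible, with a dense set of bad points and at least one good point, and look for a contradiction. Note that $d=\dim S\ge1$.

{\bf Step 2.} By Lemma~\ref{lem:mass} the masses $m(\cE_s)$ are bounded. So the HN factors of all the $\cE_s$ have finitely many central charges, and finitely many phases modulo $2$. Hence there is $\varepsilon>0$ with $\delta(\cE_s)\ge\varepsilon$ at every bad point. By Lemma~\ref{lem:curve},
\begin{equation}\label{eq:count}
\#\{\text{bad points of }C\}\le (c'/\varepsilon)(L\cdot C)
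\end{equation}
for each smooth irreducible closed curve $C$ through a good point. Any two points of $S$ lie on a smooth irreducible curve, so the good points are dense as well.

{\bf Step 3.} Embed $S$ by the complete linear system $|L^n|$, and put $k=h^0(L^n)-d$. A general linear subspace of dimension $k$ has codimension $d-1$. By Bertini's theorem it cuts out on $S$ a smooth irreducible curve $C$, with $L\cdot C=n^{d-1}L^d$. This curve spans the subspace, since a general hyperplane section of an irreducible non-degenerate variety of dimension at least two spans the hyperplane \cite[Proposition 18.10]{Ha}. Therefore all $(s_0,\dots,s_k)$ in a non-empty open subset of $S^{k+1}$ are linearly independent and lie on such a curve. By density we can take $s_0$ good and $s_1,\dots,s_k$ bad. Then (\ref{eq:count}) gives
\[
h^0(L^n)-d\le(c'/\varepsilon)\,n^{d-1}L^d .
\]
The left side grows like $n^dL^d/d!$, so this fails for large $n$.
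\end{proof}

\section{Moduli stacks on K3 and abelian surfaces}
From now on $X$ is a projective K3 surface or an abelian surface.

\subsection{Semistable sheaves and Bridgeland's construction}\label{sub:K3}
Serre duality reads $\Ext^i(E,F)\cong\Ext^{2-i}(F,E)^*$, so the Euler form $\chi$ is symmetric. We identify a class in $\cN(X)$ with its Mukai vector
\[
(r,\xi,s)=(\rk,\,c_1,\,\ch_2+\kappa\rk)\in\mathbb{Z}\oplus\NS(X)\oplus\mathbb{Z},
\]
where $\kappa=1$ for a K3 surface and $\kappa=0$ for an abelian surface.

Let $\omega$ be an ample divisor, and $\mu=\omega\cdot\xi/r$ the slope. We use the following classical facts \cite[Sections 1.3, 2.3, 3.3, 3.4]{HL}.
\begin{itemize}
\item Every sheaf has a \emph{Gieseker filtration}. Its factors are Gieseker semistable, ordered by increasing dimension and, in each dimension, by decreasing reduced Hilbert polynomial. The torsion free factors are $\mu$-semistable. There are no non-zero maps from a semistable sheaf to one that is strictly later in this order.
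\item Gieseker semistability is open, and the semistable sheaves with a given Hilbert polynomial are bounded.
\item A $\mu$-semistable torsion free sheaf satisfies the Bogomolov inequality $\xi^2\ge2r\ch_2$.
\end{itemize}

Suppose that $\omega^2\ge4$, and let $\beta\in\NS(X)_{\mathbb{Q}}$. Let $\cT$ consist of the sheaves whose torsion free quotient has all HN slopes $>\beta\cdot\omega$, and $\cF$ of the torsion free sheaves with all HN slopes $\le\beta\cdot\omega$. Put
\begin{gather}
\cA_{\beta,\omega}=\{E\in D(X)\mid H^{-1}(E)\in\cF,\ H^0(E)\in\cT,\ H^i(E)=0\text{ otherwise}\},\notag\\
Z_{\beta,\omega}(r,\xi,s)=\frac r2(\omega^2-\beta^2)+\beta\cdot\xi-s+i\,\omega\cdot(\xi-r\beta).\label{eq:Z}
\end{gather}
By \cite[Sections 6, 7, 11, 15]{Br2}, there is a stability condition $\sigma_{\beta,\omega}$ with this central charge and with $\cP((0,1])=\cA_{\beta,\omega}$, and all the $\sigma_{\beta,\omega}$ lie in one connected component. This component is $\Stab^*(X)$. A non-zero object of the heart is semistable if and only if none of its subobjects has larger phase.

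\begin{lem}\label{lem:bog}
For $Z=Z_{\beta,\omega}$ and a $\mu$-semistable torsion free sheaf $F$ of rank $r$,
\[
\Ree Z(F)\ge r\Big(\frac{\omega^2}2-1\Big)-\frac{(\Imm Z(F))^2}{2\omega^2}.
\]
\end{lem}
\begin{proof}
The Bogomolov inequality gives $s\le\xi^2/2r+r$, so $\Ree Z(F)\ge r(\omega^2/2-1)-(\xi-r\beta)^2/2r$. The Hodge index theorem gives $(\xi-r\beta)^2\le(\Imm Z(F))^2/\omega^2$.
\end{proof}

\subsection{Boundedness}
\begin{prop}\label{prop:bdd}
Let $\sigma\in\Stab^*(X)$ and $a>0$. The $\sigma$-semistable objects of mass at most $a$, with phase in a given bounded interval, form a bounded set. In particular, the $\sigma$-semistable objects of mass at most $a$ have finitely many classes.
\end{prop}
\begin{proof}
{\bf Step 1.} Consider $\sigma_0=\sigma_{0,\omega}$. Its central charge $Z$ takes values in $\mathbb{Z}[i]$, since $\omega^2$ is even. Let $E\in\cA_{0,\omega}$ be semistable with $|Z(E)|\le a$. The Gieseker filtrations of $H^{-1}(E)$ and $H^0(E)$ give a filtration of $E$ in $\cA_{0,\omega}$. Its factors $G_1,\dots,G_n$ come in four successive groups: shifts $F[1]$ of torsion free sheaves, torsion sheaves with $s>0$, torsion sheaves with $s\le0$, and torsion free sheaves $F$. Let $A\subset E$ be the subobject made of the first two groups. We have
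\begin{equation}\label{eq:A}
\Ree Z(A)\ge-a,\qquad\Ree Z(E/A)\le a.
\end{equation}
Indeed, if $\Imm Z(E)=0$, both numbers lie in $[-a,0]$. Otherwise $\Imm Z(A)=t\Imm Z(E)$ with $t\in[0,1]$, and semistability gives $\Ree Z(A)\ge t\Ree Z(E)$, which implies both inequalities.

Write $Z(G_j)=x_j+iy_j$, so that $y_j\ge0$ and $\sum y_j\le a$. A torsion factor has $x_j=-s$. If $G_j$ is $F$ or $F[1]$ with $F$ torsion free, Lemma~\ref{lem:bog} gives
\begin{equation}\label{eq:rank}
\Ree Z(F)\ge\rk F-ay_j.
\end{equation}
So the factors of $A$ satisfy $x_j\le ay_j$, hence $|x_j|\le2ay_j-x_j$. Those of $E/A$ satisfy $x_j\ge-ay_j$, hence $|x_j|\le2ay_j+x_j$. Summing and using (\ref{eq:A}), we get
\[
\sum_j|Z(G_j)|\le2a^2+3a.
\]
As $|Z(G_j)|\ge1$, this bounds $n$ as well as the $Z(G_j)$, and then (\ref{eq:rank}) bounds the ranks. The rank and $Z$ determine the Hilbert polynomial. So the $G_j$ range over a bounded set, and by Lemma~\ref{lem:ext} so does $E$.

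{\bf Step 2.} For general $\sigma$, put $b=d(\sigma,\sigma_0)<\infty$. The objects in question have $\sigma_0$-mass at most $e^ba$, and $\sigma_0$-phases in a bounded interval. Each therefore has at most $e^ba$ HN factors for $\sigma_0$, and these lie in a bounded set by Step 1. Lemma~\ref{lem:ext} gives the first assertion. The second follows because $[2]$ preserves classes.
\end{proof}

\begin{thm}\label{thm:stack}
For $\sigma=(Z,\cP)\in\Stab^*(X)$, $\alpha\in\cN(X)$ and $\phi\in\R$, the objects of $\cP(\phi)$ of class $\alpha$ form an open substack $\cM^{(\alpha,\phi)}(\sigma)\subset\cM$ of finite type over $\C$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:bdd} verifies the assumption of Theorem~\ref{thm:open}. Since the class is locally constant in families, we obtain an open substack. Take a family over a finite type scheme $Q$ that contains all its points. An open subscheme of $Q$ then maps onto the substack, which is therefore quasi-compact.
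\end{proof}

\section{Counting invariants and their independence}
\subsection{Motivic invariants}\label{sub:mot}
Let $\Lambda$ be a commutative $\mathbb{Q}$-algebra, and $\Upsilon$ a ring homomorphism from the Grothendieck ring of varieties to $\Lambda$. Put $l=\Upsilon(\mathbb{A}^1)$, and assume that $l$ and all $l^k-1$ with $k\ge1$ are invertible. By \cite{Joy5} and \cite[Section 3]{Br3}, $\Upsilon$ extends to Artin stacks of finite type with affine stabilizers, and the following hold.
\begin{itemize}
\item $\Upsilon$ is additive over stratifications and multiplicative on products.
\item $\Upsilon$ is preserved by \emph{geometric bijections}, that is, representable morphisms inducing an equivalence on groupoids of $\C$-points.
\item $\Upsilon(\cX')=\Upsilon(G)\Upsilon(\cX)$ for a principal bundle $\cX'\to\cX$ with group $G=\GL_n$ or $\mathbb{G}_a^n$, and $\Upsilon(G)$ is invertible.
\item Every such stack receives a geometric bijection from a quotient $[Y/\GL_n]$, with $Y$ a possibly reducible variety.
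\end{itemize}
A set $U$ of isomorphism classes of objects is \emph{constructible} if it is a finite disjoint union of the sets of points of locally closed finite type substacks of $\cM$. Then $\Upsilon(U)$ is defined by additivity. For any set $U$, let $U^\gamma$ be its part of class $\gamma$. If all $U^\gamma$ are constructible, put
\begin{equation}\label{eq:J}
J^\alpha(U)=\sum_{\substack{\alpha_1+\dots+\alpha_n=\alpha\\ n\ge1,\ \alpha_i\ne0}}
l^{-\sum_{i<j}\chi(\alpha_j,\alpha_i)}\,\frac{(-1)^{n-1}(l-1)}{n}\prod_{i=1}^n\Upsilon(U^{\alpha_i}),
\end{equation}
provided that only finitely many terms are non-zero.

\begin{defi}[\cite{Joy4}, \cite{To}]\label{def:J}
For $\sigma=(Z,\cP)\in\Stab^*(X)$, put $J^\alpha(\sigma)=J^\alpha(\cP(\phi))$ if $Z(\alpha)\in\R_{>0}e^{i\pi\phi}$, and $J^\alpha(\sigma)=0$ if $Z(\alpha)=0$.

Let $\cG_p$ consist of $0$ and the $\omega$-Gieseker semistable sheaves with reduced Hilbert polynomial $p$. If $\alpha$ is the class of a non-zero sheaf, with reduced Hilbert polynomial $p(\alpha)$, put $\hat J^\alpha(\omega)=J^\alpha(\cG_{p(\alpha)})$.
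\end{defi}

The first sum is finite by Proposition~\ref{prop:bdd}, and the second by boundedness of semistable sheaves. The shift is an automorphism of $\cM$, so $J^{-\alpha}(U[1])=J^\alpha(U)$. Thus the choice of $\phi$ does not matter, and $J^{-\alpha}(\sigma)=J^\alpha(\sigma)$.

\subsection{Additivity inside one phase}
Fix $\sigma=(Z,\cP)\in\Stab^*(X)$ and $\alpha$ with $Z(\alpha)=ae^{i\pi\phi}$, $a>0$. The set
\begin{equation}\label{eq:P}
P=\{E\in\cP(\phi)\mid|Z(E)|\le a\}
\end{equation}
is constructible, by Proposition~\ref{prop:bdd} and Theorem~\ref{thm:stack}. Consider the $\Lambda$-algebra with a basis element $c_\gamma$ for each class $\gamma$ of an object of $\cP(\phi)$, and with product
\[
c_\gamma c_{\gamma'}=l^{-\chi(\gamma',\gamma)}c_{\gamma+\gamma'}.
\]
Let $R$ be its quotient by the ideal spanned by the $c_\gamma$ with $|Z(\gamma)|>a$. It is commutative because $\chi$ is symmetric, and the $c_\gamma$ with $\gamma\neq0$ span a nilpotent ideal. For constructible $U\subset\cP(\phi)$, put $[U]=\sum_\gamma\Upsilon(U^\gamma)c_\gamma\in R$. If $0\in U$, then $\log[U]$ is defined, and (\ref{eq:J}) says that
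\begin{equation}\label{eq:log}
J^\alpha(U)=(l-1)\cdot(\text{coefficient of }c_\alpha\text{ in }\log[U]).
\end{equation}
Here the coefficient is zero if $\alpha$ is not the class of an object of $\cP(\phi)$. The next lemma is a version of \cite[Proposition 6.20]{Joy4}.

\begin{lem}\label{lem:prod}
If $U,V\subset\cP(\phi)$ are constructible and $\Hom(U,V)=0$, then $U*V$ is constructible and $[U*V]=[U][V]$.
\end{lem}
\begin{proof}
Let $\cU$ and $\cV$ be the disjoint unions of the strata of $U$ and $V$. Let $\cX$ be the stack whose $S$-points are the diagrams $\cA\to\cE\to\cB$ that extend to a distinguished triangle, with $\cA\in\cU(S)$ and $\cB\in\cV(S)$. All fibres lie in $\cP(\phi)$, so there are no negative Ext groups between the terms. Hence these diagrams satisfy descent, and the connecting morphism is unique. For fixed $\cA$ and $\cB$, the diagrams are classified by $\Ext^1(\cB,\cA)$, and each has automorphism group $\Hom(\cB,\cA)$.

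For $A\in U$ and $B\in V$, the group $\Ext^i(B,A)\cong\Ext^{2-i}(A,B)^*$ vanishes unless $i=0,1$. So over an affine scheme $S\to\cU\times\cV$, the complex $\dR\Hom(\cB,\cA)$ is represented by a map of vector bundles $K^0\to K^1$, compatibly with base change. Taking cones of cocycles defines a morphism $[K^1/K^0]\to\cX\times_{\cU\times\cV}S$, which is an isomorphism by the previous paragraph. Thus $\cX$ is an Artin stack of finite type with affine stabilizers.

Where $K^0\to K^1$ has constant rank, $[K^1/K^0]$ is Zariski locally the product of the base with $\mathbb{A}^{e_1}\times B\mathbb{G}_a^{e_0}$, where $e_i=\dim\Ext^i(B,A)$. This factor has invariant $l^{e_1-e_0}=l^{-\chi(B,A)}$. Replace the part of $\cU\times\cV$ of classes $(\gamma,\gamma')$ by a quotient $[Y/\GL_n]$, pull back to $Y$, and stratify $Y$. We find that the part of $\cX$ over it has invariant
\[
l^{-\chi(\gamma',\gamma)}\,\Upsilon(U^\gamma)\,\Upsilon(V^{\gamma'}).
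\]

Finally, the morphism $\cX\to\cM$ given by the middle term is representable, since an automorphism of a diagram is determined by its action on $\cE$. It is fully faithful on $\C$-points: as $\Hom(U,V)=0$, an isomorphism between middle terms identifies the two subobjects. Its image $U*V$ is constructible by Chevalley's theorem, and over each stratum of the image it is a geometric bijection. The formula follows.
\end{proof}

\begin{prop}\label{prop:add}
Let $U_1,\dots,U_k\subset P$ be constructible sets containing $0$. Suppose that $\Hom(U_i,U_j)=0$ for $i<j$, and that $P\subset U_1*\dots*U_k$. Then
\[
J^\alpha(\sigma)=\sum_{i=1}^kJ^\alpha(U_i).
\]
\end{prop}
\begin{proof}
The members of $U_1*\dots*U_k$ outside $P$ have $|Z|>a$. So Lemma~\ref{lem:prod} gives $[P]=[U_1]\cdots[U_k]$ in $R$. Since $R$ is commutative, $\log[P]=\sum\log[U_i]$. Now use (\ref{eq:log}) and $J^\alpha(\sigma)=J^\alpha(P)$.
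\end{proof}

\subsection{Change of the stability condition}
\begin{thm}\label{thm:indep}
For each $\alpha\in\cN(X)$, the function $\sigma\mapsto J^\alpha(\sigma)$ is constant on $\Stab^*(X)$.
\end{thm}
\begin{proof}
By connectedness, it suffices to compare $\sigma=(Z,\cP)$ with all nearby $\tau=(W,\cQ)$.

Suppose that $Z(\alpha)=0$ and $d(\sigma,\tau)<1/2$. A $\tau$-semistable object of phase $\psi$ lies in $\cP((\psi-1/2,\psi+1/2))$, so $Z$ does not vanish on it. A non-zero term of $J^\alpha(\tau)$ would give such an object of class $\alpha$, by taking a direct sum. Hence $J^\alpha(\tau)=0=J^\alpha(\sigma)$.

Now let $Z(\alpha)=ae^{i\pi\phi}$ with $a>0$, let $P$ be as in (\ref{eq:P}), and put $h=\Ree(e^{-i\pi\phi}Z)$. We use a standard local argument; compare \cite[Lemma 2.1]{MY}. By Proposition~\ref{prop:bdd} there is $\varepsilon\in(0,1/6)$ such that every $\sigma$-semistable object with mass at most $2a$ and phase in $I'=(\phi-2\varepsilon,\phi+2\varepsilon)$ has phase $\phi$. Semistable objects with phase in $I'$ satisfy $0<|Z|\le2h$. Looking at HN factors, we conclude that
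\begin{equation}\label{eq:thin}
P=\{E\in\cP(I')\mid h(E)\le a\}.
\end{equation}
Put $I=(\phi-\varepsilon,\phi+\varepsilon)$. Take $\tau$ so close to $\sigma$ that $d(\sigma,\tau)<\varepsilon$ and $W(\alpha)\in\R_{>0}e^{i\pi\psi_0}$ with $\psi_0\in I$. Then $\cP(\phi)\subset\cQ(I)\subset\cP(I')$, and $h$ is positive on non-zero objects of $\cQ(I)$. By (\ref{eq:thin}), the $\tau$-HN factors of any object of $P$ belong to $P$.

The sets $U_\psi=\cQ(\psi)\cap P$ with $\psi\in I$ are constructible, and all but finitely many are $\{0\}$, since $P$ has finitely many classes. Ordered by decreasing $\psi$, the non-zero ones satisfy the hypotheses of Proposition~\ref{prop:add}. (If $P=\{0\}$, use the single set $U_{\psi_0}$.) So $J^\alpha(\sigma)=\sum_\psi J^\alpha(U_\psi)$. Applying $W$ to a decomposition of $\alpha$ shows that only $\psi_0$ contributes. If $\alpha$ is a sum of classes $\alpha_i$ of objects of $\cQ(\psi_0)$, then $h(\alpha_i)\le a$, so these objects lie in $P$ by (\ref{eq:thin}). Thus $J^\alpha(U_{\psi_0})=J^\alpha(\tau)$.
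\end{proof}

We write $J^\alpha$ for the common value.

\section{Comparison with the invariants of semistable sheaves}
Let $\alpha=(r,\xi,s)$ be the class of a non-zero sheaf, and $\omega$ an ample divisor. Replacing $\omega$ by a positive multiple changes neither the set $\cG_{p(\alpha)}$ nor $\hat J^\alpha(\omega)$. We do so freely, and always assume $\omega^2\ge4$. It remains to find one $\beta$ with $J^\alpha(\sigma_{\beta,\omega})=\hat J^\alpha(\omega)$. We write $\sigma_{\beta,\omega}=(Z,\cP)$.

\subsection{Sheaves of dimension zero or two}
The category $\cP(1)$ consists of the $E\in\cA_{\beta,\omega}$ with $\Imm Z(E)=0$. By (\ref{eq:Z}), this says that $H^0(E)$ has finite length and that $H^{-1}(E)$ is zero or $\mu$-semistable of slope $\beta\cdot\omega$.

\begin{prop}\label{prop:two}
If $r>0$ or $r=\xi=0$, then $J^\alpha=\hat J^\alpha(\omega)$.
\end{prop}
\begin{proof}
Suppose that $r=\xi=0$, and take $\beta=0$. Then $Z(\alpha)<0$. Objects of $\cP(1)$ have rank $\le0$, so only those of rank zero contribute to $J^\alpha(\cP(1))$. They are the sheaves of finite length, which make up $\cG_{p(\alpha)}$.

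Suppose that $r>0$, and take $\beta=\xi/r$. Then $Z(\alpha)=r\omega^2/2+\xi^2/2r-s$, which is positive after scaling $\omega$. We apply Proposition~\ref{prop:add} to $-\alpha$ and $\phi=1$. Consider the sets $U_p=\cG_p[1]\cap P$, where $p$ runs over the reduced Hilbert polynomials of classes of positive rank and slope $\beta\cdot\omega$. They are constructible, and all but finitely many are $\{0\}$. List the non-zero ones by decreasing $p$, and append the set $U_{\rm pt}$ of finite length sheaves in $P$.

There are no non-zero morphisms from a set in this list to a later one. For $E\in P$, the triangle $H^{-1}(E)[1]\to E\to H^0(E)$ and the Gieseker filtration of $H^{-1}(E)$ give a filtration with factors in these sets, in this order. Therefore
\[
J^\alpha=J^{-\alpha}=\sum_pJ^{-\alpha}(U_p)+J^{-\alpha}(U_{\rm pt}).
\]
Only the classes occurring in $U_{p(\alpha)}$ can add up to $-\alpha$. That term equals $J^{-\alpha}(\cG_{p(\alpha)}[1])=\hat J^\alpha(\omega)$, because objects of $\cG_{p(\alpha)}[1]\subset\cP(1)$ outside $P$ have too large a mass to contribute.
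\end{proof}

\subsection{Sheaves of dimension one}
\begin{prop}\label{prop:one}
If $r=0$ and $\xi\ne0$, then $J^\alpha=\hat J^\alpha(\omega)$.
\end{prop}
\begin{proof}
Put $a=\omega\cdot\xi>0$. Scaling $\omega$ does not change $a^2/\omega^2$, so we may assume that $\omega^2-2>a^2/\omega^2$. Take $\beta=(s/a)\omega$. Then $Z(\alpha)=ia$, and every torsion sheaf $T$ has
\begin{equation}\label{eq:tor}
\Ree Z(T)=(s/a)\,\omega\cdot c_1(T)-\chi(T).
\end{equation}
If $F\neq0$ is a torsion free sheaf in $\cT$ or in $\cF$, then
\begin{equation}\label{eq:free}
|\Imm Z(F)|\le a\quad\Longrightarrow\quad\Ree Z(F)>0.
\end{equation}
Indeed, $\Imm Z$ does not change sign among the slope HN factors of $F$. So each factor has $|\Imm Z|\le a$, and Lemma~\ref{lem:bog} applies to it.

All classes $\alpha_i$ contributing to $J^\alpha(\cP(1/2))$ or to $J^\alpha(\cG_{p(\alpha)})$ satisfy $Z(\alpha_i)\in i(0,a]$. It is thus enough to show that an object $E$ with $Z(E)\in i(0,a]$ lies in $\cP(1/2)$ if and only if it lies in $\cG_{p(\alpha)}$.

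Let $E\in\cP(1/2)$. In $\cA_{\beta,\omega}$, its subobjects have $\Ree Z\ge0$ and its quotients have $\Ree Z\le0$. By (\ref{eq:free}), the subobject $H^{-1}(E)[1]$ vanishes, and then so does the quotient $E/E_{\rm tor}$. So $E$ is a torsion sheaf, and its subsheaves are subobjects in $\cA_{\beta,\omega}$. By (\ref{eq:tor}), $E$ is pure and belongs to $\cG_{p(\alpha)}$.

Conversely, let $E\in\cG_{p(\alpha)}$, and let $A\subset E$ in $\cA_{\beta,\omega}$. Then $A$ is a sheaf in $\cT$. The kernel of the sheaf map $A\to E$ is $H^{-1}(E/A)$, which is torsion free. So $A_{\rm tor}$ is a subsheaf of $E$, and $\Ree Z(A_{\rm tor})\ge0$ by (\ref{eq:tor}). Also $\Ree Z(A/A_{\rm tor})\ge0$ by (\ref{eq:free}). Hence $\Ree Z(A)\ge0$, and $E\in\cP(1/2)$.
\end{proof}

Propositions \ref{prop:two} and \ref{prop:one} cover all cases. They give the last part of Theorem~\ref{main}.

\begin{thm}\label{thm:compare}
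If $\alpha$ is the class of a non-zero coherent sheaf, then $J^\alpha=\hat J^\alpha(\omega)$ for every ample divisor $\omega$. \qed
\end{thm}

\end{document}
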